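# Every finite-dimensional algebra is a corner of a higher preprojective algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic zero and $B$ a finite-dimensional $k$-algebra. We prove that, for every sufficiently large $d$, the algebra $B$ is an idempotent subalgebra of a $d$-representation-finite algebra and of its $(d+1)$-preprojective algebra. The convex subalgebras of higher representation-finite algebras are exactly the algebras of finite global dimension. The main step embeds every category with a full exceptional sequence into the derived category of a fractionally Calabi–Yau algebra.

## 1. Introduction

An algebra $\Lambda$ is *$d$-representation-finite* if $\operatorname{gl.dim}\Lambda\le d$ and it has a $d$-cluster tilting module. Its higher preprojective algebra
$$\Pi_{d+1}(\Lambda)=T_\Lambda\operatorname{Ext}^d_\Lambda(D\Lambda,\Lambda)$$
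is finite-dimensional and self-injective [IO]. For $d=1$, Gabriel's theorem says that these $\Lambda$ are the path algebras of Dynkin quivers. A basic problem in higher Auslander–Reiten theory is how much of this rigidity survives for larger $d$: how complicated can these algebras and their module categories be?

**Previous results.**

- Weng [We] determined the representation type of the higher preprojective algebras of type $A$. Most of them are wild.
- Herschend and Iyama proved that connected $d$-representation-finite algebras are twisted fractionally Calabi–Yau [HI]. Conversely, suitable replicated algebras of fractionally Calabi–Yau algebras are $d$-representation-finite, by Xing [Xi] and Chan–Iyama–Marczinzik [CIM].
- Herschend, Iyama and Oppermann asked whether the quiver of $\Lambda$ must be acyclic [HIO, 5.9]. Tomonaga [To] gave a counterexample.
- Universality theorems are known for much less constrained targets. Every algebra is a corner $eAe$ of an algebra $A$ of finite global dimension (Auslander), and $A$ can be taken quasi-hereditary [DR]. Every category with a full exceptional sequence embeds in the derived category of a smooth projective variety [Or].

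We determine all corners and all convex subalgebras of higher representation-finite algebras. A corner $e\Lambda e$ is *convex* if every path in the quiver of $\Lambda$ with both ends in $e$ has all its vertices in $e$. Throughout, $k$ is algebraically closed of characteristic zero.

**Theorem A.** *Let $B$ be a basic finite-dimensional $k$-algebra. For every sufficiently large $d$ there are a $d$-representation-finite algebra $\Lambda$ and an idempotent $e$ such that $e\Lambda$ is projective-injective and*
$$B\cong e\Lambda e\cong e\,\Pi_{d+1}(\Lambda)\,e .$$
*One can choose $e\Lambda e$ convex if and only if $\operatorname{gl.dim}B<\infty$. If $B$ is defined over $\overline{\mathbb Q}$, one can choose $\Lambda$ derived equivalent to a tensor product of path algebras of type $A$.*

We call an algebra $C$ *fractionally Calabi–Yau* if it has finite global dimension and $(DC)^{\otimes^{\mathbf L}\ell}\cong C[m]$ in the derived category of bimodules, for some $\ell>0$ and some $m$. Theorem A rests on the following result.

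**Theorem B.** *Let $\mathcal A$ be a proper, dg enhanced, $k$-linear triangulated category with a full exceptional sequence. There are a fractionally Calabi–Yau algebra $C$ and an admissible embedding $\mathcal A\to D^b(C)$ whose orthogonal is generated by an exceptional sequence.*

**Corollary C.**

1. *A finite quiver is a full subquiver of the quiver of a $d$-representation-finite algebra, for some $d$, if and only if it has no loops.*
2. *For every finite-dimensional $B$, the category $\operatorname{mod}B$ is a Serre quotient of the module category of a self-injective higher preprojective algebra. If $\operatorname{gl.dim}B<\infty$, it is also a Serre subcategory of one.*
3. *Every finite-dimensional algebra is, up to Morita equivalence, a corner of a fractionally Calabi–Yau algebra and of a periodic self-injective algebra.*

The bound on $d$ must depend on $B$ (Remark 7.2). Our proof uses characteristic zero, and we do not know whether the theorems hold in positive characteristic.

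**Outline.** In §3 we use the rational Hurewicz theorem to embed any category as in Theorem B, defined over $\mathbb Q(t_1,\dots,t_r)$, in the derived category of a twisted incidence algebra. In §4 a spherical twist lets us pass to finite extensions of this field. In §5 we embed twisted incidence algebras in fractionally Calabi–Yau algebras, using $\mathbb{CP}^n=\operatorname{Sym}^nS^2$. Sections 6 and 7 turn these derived embeddings into corners.

## 2. Exceptional sequences and gluing

Modules are finite-dimensional right modules, $D$ is linear duality, $D^b(A)=D^b(\operatorname{mod}A)$, and $\nu$ is the Serre functor. Triangulated categories and functors are dg enhanced.

Over a field $K$, a sequence $(E_1,\dots,E_n)$ is *exceptional* if $\mathbf R\mathrm{Hom}(E_i,E_i)=K$ and $\mathbf R\mathrm{Hom}(E_j,E_i)=0$ for $j>i$. A *directed category* is a proper triangulated category generated by such a sequence. An algebra is *directed* if its indecomposable projectives can be ordered into an exceptional sequence.

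Write $\mathcal A\preceq\mathcal D$ if there is a fully faithful functor $\mathcal A\to\mathcal D$ whose image is generated by a subsequence of a full exceptional sequence of $\mathcal D$. By mutating the other terms, we can move this subsequence to either end. We can then replace it by any other full exceptional sequence of $\mathcal A$. Hence $\preceq$ is transitive. It is also preserved by field extensions. For a directed algebra $C$ and an idempotent $e$,
$$D^b(eCe)\preceq D^b(C).\tag{2.1}$$

The *gluing* along a functor $\Phi:\mathcal Y\to\mathcal D$ is a category $\mathcal G$ generated by $\mathcal Y$ and $\mathcal D$, in which
$$\mathbf R\mathrm{Hom}(X,Y)=0,\qquad \mathbf R\mathrm{Hom}(Y,X)=\mathbf R\mathrm{Hom}_{\mathcal D}(\Phi Y,X)\qquad(X\in\mathcal D,\ Y\in\mathcal Y).$$
It exists, and it is determined by the two components and this dg bimodule [KL, §4], [Or, §3]. If $\mathcal Y$ and $\mathcal D$ are directed, so is $\mathcal G$. When $\mathcal Y=D^b(K)$ and $\Phi K=M$, we write $\mathcal G=\mathcal D[M]$. Shifting $M$ does not change this category.

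For directed $\mathcal Y$ and $\mathcal D$, the definitions give
$$\mathcal D[\Phi V]\preceq\mathcal G\quad\text{if $V$ belongs to a full exceptional sequence of }\mathcal Y.\tag{2.2}$$

**Lemma 2.1.** *Let $\mathfrak X$ be a nonempty class of directed categories over $K$. Suppose that for all $\mathcal D\in\mathfrak X$ and $M\in\mathcal D$ there is $\mathcal D'\in\mathfrak X$ with $\mathcal D[M]\preceq\mathcal D'$. Then every directed category $\mathcal A$ over $K$ satisfies $\mathcal A\preceq\mathcal D$ for some $\mathcal D\in\mathfrak X$.*

*Proof.* Let $\mathcal A=\langle E_1,\dots,E_n\rangle$ and $\mathcal A'=\langle E_2,\dots,E_n\rangle$. Let $M$ be the image of $E_1$ under the left adjoint of the inclusion $\mathcal A'\subset\mathcal A$. Then $\mathcal A\simeq\mathcal A'[M]$. By induction, $\mathcal A'\preceq\mathcal D$ for some $\mathcal D\in\mathfrak X$. Hence $\mathcal A\preceq\mathcal D[M]\preceq\mathcal D'$. ∎

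## 3. Twisted posets

Let $F=\mathbb Q(t_1,\dots,t_r)$ be purely transcendental, with $r\ge0$. Let $G\subset F^\times$ be the group generated by the $t_i$. Thus $F$ is the fraction field of $\mathbb ZG$.

A *twisted poset* is a category $\mathcal P$ with the following properties:

- its objects form a finite poset;
- $\mathcal P(x,y)$ is a $G$-torsor if $x\le y$, and is empty otherwise;
- composition is $G$-equivariant in each variable.

Choosing base points in the torsors gives a normalized $2$-cocycle. Thus $\mathcal P$ is determined by its poset and a class in $H^2(|\mathcal P|,G)$, where $|\mathcal P|$ is the order complex.

The algebra $F\mathcal P=\bigoplus_{x\le y}\mathcal P(x,y)\times_GF$ is directed. We regard its modules as covariant functors, and write $P_x$ for the projective represented by $x$.

A *$\mathcal P$-complex* consists of:

- a finite regular cell complex $X$ whose closed cells are simplices;
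- a contractible subcomplex $X_0$;
- a functor $g$ to $\mathcal P$ from the poset of cells not in $X_0$.

For $x\in\mathcal P$, construct a cell complex $X_x$ from $X_0$ by adding a simplex $(\sigma,\gamma)$ for each $\sigma\notin X_0$ and each $\gamma\in\mathcal P(g\sigma,x)$. Its face corresponding to $\tau\subset\sigma$ is $\tau$ if $\tau\in X_0$, and is $(\tau,\gamma\circ g(\tau\subset\sigma))$ otherwise. We require each $X_x$ to be a simplicial complex, possibly infinite.

A morphism $x\to y$ induces an embedding $X_x\to X_y$. Therefore
$$C(X):\ x\longmapsto C_*(X_x,X_0;\mathbb Z)\otimes_{\mathbb ZG}F$$
is a complex of $F\mathcal P$-modules. It has one summand $P_{g\sigma}$ in homological degree $\dim\sigma$ for each $\sigma\notin X_0$. Since $F$ is flat over $\mathbb ZG$,
$$\operatorname{Hom}(P_x[q],C(X))=\widetilde H_q(X_x;\mathbb Z)\otimes_{\mathbb ZG}F.\tag{3.1}$$

**Lemma 3.1.** *Every $M\in D^b(F\mathcal P)$ is isomorphic to a shift of $C(X)$ for some $\mathcal P$-complex $X$.*

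*Proof.* We can suspend a $\mathcal P$-complex. Join both $X$ and $X_0$ with two points $v_\pm$, and put $g(\sigma*v_\pm)=g\sigma$. This suspends every $X_x$ and replaces $C(X)$ by a complex quasi-isomorphic to $C(X)[1]$.

Represent $M$ by a bounded complex of projectives, and use induction on the number of indecomposable summands of its terms. For $M=0$, take a point. Otherwise, remove an indecomposable summand from the leftmost term. By induction we may assume, after a shift, that $M$ is the cone of a morphism $f:P_x[q]\to C(X)$.

Multiplying $f$ by an element of $F^\times$ does not change its cone. By (3.1), we may therefore assume that $f$ comes from an integral homology class of $X_x$.

After $u$ suspensions, $X_x$ is $(u-1)$-connected and this class has degree $q+u$. For a $(u-1)$-connected CW complex with $u\ge2$, the rational Hurewicz map is bijective in degrees $1,\dots,2u-2$ [KK]. Take $u$ large, rename $q+u$ as $q$, and rescale $f$ again. Then $f=\varphi_*[\Sigma]$ for a simplicial map $\varphi:\Sigma\to X_x$ from a triangulated $q$-sphere.

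Form the simplicial mapping cone of $\varphi$. It contains $X_x$ as a full subcomplex and has finitely many new simplices. Attach these simplices to $X$ along the projection $X_x\to X$. This projection is injective on each closed simplex, so the resulting complex $X'$ is regular. Keep $X'_0=X_0$.

Extend $g$ by sending every new simplex to $x$, and every inclusion between new simplices to the identity. If $(\tau,\gamma)$ is a face of a new simplex $\sigma$, put $g(\tau\subset\sigma)=\gamma$. This defines a functor.

The complex $X'_y$ is obtained from $X_y$ by attaching one copy of the mapping cone for each element of $\mathcal P(x,y)$. In particular it is simplicial. We have $C(X')/C(X)\cong P_x[q+1]$ in the derived category, with connecting morphism $\pm f[1]$. Hence $C(X')$ is the cone of $f$. ∎

**Proposition 3.2.** *Every directed category $\mathcal A$ over $F$ satisfies $\mathcal A\preceq D^b(F\mathcal P)$ for some twisted poset $\mathcal P$.*

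*Proof.* By Lemmas 2.1 and 3.1, it suffices to treat $D^b(F\mathcal P)[C(X)]$.

Define a twisted poset $\mathcal P'$ by adjoining to $\mathcal P$ all cells of $X$. We include the empty cell $\varnothing$, regarded as a cell of $X_0$ of dimension $-1$. The new morphisms are
$$\mathcal P'(\sigma,\tau)=G\quad(\sigma\subset\tau),\qquad \mathcal P'(x,\sigma)=\mathcal P(x,g\sigma)\quad(\sigma\notin X_0).$$
Composition $x\to\sigma\to\tau$ is defined using $g(\sigma\subset\tau)$.

Extend an $F\mathcal P$-module $N$ to an $F\mathcal P'$-module $\Psi N$ by putting $N(g\sigma)$ at each $\sigma\notin X_0$ and zero at the cells of $X_0$. The functor $\Psi$ is exact and sends $P_x$ to the projective $P'_x$. It is therefore fully faithful on derived categories.

Let $E$ be the simple module at $\varnothing$. Consider the complex $R$ with a summand $P'_\sigma$ in degree $\dim\sigma+1$ for every cell $\sigma$, and with the simplicial boundary as differential. Its value at a cell $\tau$ is the augmented chain complex of the closed simplex $\tau$. Its value on $\mathcal P$ is zero. Thus $R$ is a projective resolution of $E$.

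For every bounded complex $N$, comparison of terms and differentials gives a natural isomorphism of complexes
$$\operatorname{Hom}^\bullet(R,\Psi N)\cong\operatorname{Hom}^\bullet(C(X)[1],N).$$
Moreover, $E$ followed by the projectives $P'_y$ with $y\ne\varnothing$, suitably ordered, is a full exceptional sequence. Its subsequence consisting of $E$ and the $P'_x$ with $x\in\mathcal P$ generates $D^b(F\mathcal P)[C(X)]$. ∎

## 4. Algebraic extensions

Let $K/F$ be a finite Galois extension. A subscript $K$ denotes extension of scalars, and $K\mathcal P=(F\mathcal P)_K$. We shall embed all directed categories over $K$ in categories defined over $F$. For this we need an exceptional object that differs from its Galois conjugates and belongs to a full exceptional sequence.

Assume $K=F(a)\ne F$. Define a directed $F$-algebra
$$Y=\begin{pmatrix}F&F+Fa&K&K\\0&F&K&K\\0&0&F&F+Fa\\0&0&0&F\end{pmatrix}\subset M_4(K).$$
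For $\theta\in\operatorname{Gal}(K/F)$, let $S^\theta$ be the $Y_K$-module of row vectors $K^4$, on which $y\in Y$ acts by $\theta(y)$. Let $U^\theta$ be its quotient by the last coordinate. It has dimension vector $(1,1,1,0)$. We omit $\theta$ when $\theta=1$.

**Lemma 4.1.** *The module $U$ belongs to a full exceptional sequence of $D^b(Y_K)$, and $\operatorname{Hom}(U,U^\theta)=0$ for $\theta\ne1$.*

*Proof.* Identify $K\otimes_FK$ with $\prod_\theta K$ by $b\otimes c\mapsto(b\,\theta(c))_\theta$. Let $\varepsilon$ be the idempotent of the factor $\theta=1$. The element $\xi=1\otimes a-a\otimes1$ vanishes in exactly this factor. With $P_i=e_iY_K$, consider
$$0\to P_4\xrightarrow{\ \xi\ }P_3\xrightarrow{\ \varepsilon\ }P_2\xrightarrow{\ \xi\ }P_1\to S\to0 .$$
At vertex $4$ this is the exact sequence
$$0\to K\xrightarrow{\xi}K\otimes(F+Fa)\xrightarrow{\varepsilon}K\otimes K\xrightarrow{\xi}K\otimes K\to K\to0.$$
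At vertices $3$ and $2$ we get the exact sequences
$$0\to K\xrightarrow{\varepsilon}K\otimes K\xrightarrow{\xi}K\otimes K\to K\to0,\qquad 0\to K\xrightarrow{\xi}K\otimes(F+Fa)\to K\to0.$$
At vertex $1$ we get $K=K$. So this is a projective resolution of $S$.

Reflection in the antidiagonal is an anti-automorphism of $Y$. It shows that applying $\operatorname{Hom}(-,Y_K)$ gives the corresponding resolution of the column module $DS$. Hence $\nu S\cong S[3]$. Applying $\operatorname{Hom}(-,S)$ gives
$$K\xrightarrow0K\xrightarrow1K\xrightarrow0K.$$
Thus $S$ is a $3$-spherical object. By [ST], the functor
$$X\longmapsto\operatorname{cone}\bigl(X\to D\mathbf R\mathrm{Hom}(X,S)\otimes S\bigr)$$
is an autoequivalence. It sends $P_4$ to $S/P_4=U$. The image of the exceptional sequence of projectives proves the first assertion.

A map $U\to U^\theta$ is given by three scalars. The matrix units $e_{12}$ and $e_{23}$ force these scalars to be equal. If $\theta(a)\ne a$, the element $ae_{12}$ forces them to vanish. ∎

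Put $Z=Y^{\otimes_Fn}$ and $V=U^{\otimes_Kn}$. Tensor products of full exceptional sequences are full exceptional sequences, so $V$ belongs to one in $D^b(Z_K)$. The Künneth formula gives
$$\mathbf R\mathrm{Hom}(V,V)=K,\qquad\operatorname{Ext}^i(V,V^\theta)=0\quad(i<n,\ \theta\ne1).\tag{4.1}$$

The next proof is a truncation argument in the spirit of Wall's work on finiteness conditions for CW complexes.

**Lemma 4.2.** *Let $C=F\mathcal P$ and $M\in D^b(C_K)$. For some $n$ there is a bounded complex $N$ of finite-dimensional $Z$–$C$-bimodules over $F$ such that $V\otimes_Z^{\mathbf L}N\cong M$ in $D^b(C_K)$.*

*Proof.* After a shift, $M$ is a minimal complex of projectives in homological degrees $0,\dots,j$. Take $n=j+2$.

Let $V^*=\operatorname{Hom}_K(V,K)$. As left $Z_K$-modules, $K\otimes_FV^*\cong\bigoplus_\theta(V^\theta)^*$. The two actions of $K$ agree on the summand $\theta=1$. The complex $V\otimes^{\mathbf L}_{Z_K}(V^\theta)^*$ is dual to $\mathbf R\mathrm{Hom}(V,V^\theta)$. So (4.1) gives an isomorphism in the derived category of $K\otimes_FK$,
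$$V\otimes_Z^{\mathbf L}V^*\cong K\oplus W,\qquad H_i(W)=0\quad(i<n).$$

Regard $V^*\otimes_KM$ as a complex of $Z$–$C$-bimodules over $F$. Choose a resolution $L$ of it by finitely generated projective bimodules in nonnegative degrees. Then $X=V\otimes_ZL$ is a complex of projective $C_K$-modules, and in the derived category
$$X\cong M\oplus M',\qquad H_i(M')=0\quad(i\le j+1).$$
As a complex, $X$ is therefore the direct sum of $M$, a minimal complex in degrees at least $j+2$, and a contractible complex. It follows that the module $Q$ of cycles in $X_{j+1}$ is projective, and that $X_{j+2}\to Q$ is surjective.

Decompose $L_{j+2}$ into indecomposable bimodules $Ze\otimes_Fe'C$. Since $\dim_KVe\le1$, each contributes either zero or one indecomposable projective to $X_{j+2}$. These projectives have simple tops. We can therefore select some of them whose tops together map isomorphically onto $\operatorname{top}Q$. The sum of the selected projectives then maps isomorphically onto $Q$.

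Let $N\subset L$ consist of all terms in degrees at most $j+1$, together with the selected summands in degree $j+2$. The complex $V\otimes_ZN$ has the same homology as $X$ in degrees at most $j$, and has no other homology. Hence the composite $V\otimes_ZN\to X\to M$ is a quasi-isomorphism. ∎

**Proposition 4.3.** *Every directed category $\mathcal A$ over $K$ satisfies $\mathcal A\preceq D^b(K\mathcal P)$ for some twisted poset $\mathcal P$.*

*Proof.* If $K=F$, this is Proposition 3.2. Otherwise we apply Lemma 2.1.

Given $M\in D^b(K\mathcal P)$, choose $N$ as in Lemma 4.2. Let $\mathcal G$ be the gluing along
$$-\otimes_Z^{\mathbf L}N:D^b(Z)\to D^b(F\mathcal P).$$
This is a directed category over $F$. By Proposition 3.2, $\mathcal G\preceq D^b(F\mathcal P')$ for some $\mathcal P'$. Extending scalars and applying (2.2) to $V$ gives
$$D^b(K\mathcal P)[M]\preceq\mathcal G_K\preceq D^b(K\mathcal P').\qquad∎$$

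## 5. Proof of Theorem B

We now work over $k$. Fractionally Calabi–Yau algebras are closed under tensor products and derived equivalence. They include the path algebras of type $A_s$, for which $\nu^{s+1}\cong[s-1]$ [HI, Propositions 1.4 and 3.1].

In particular, for a finite set $P$, the incidence algebra $k[2^P]$ of the lattice of subsets is fractionally Calabi–Yau, being a tensor power of $kA_2$. If $P$ is a poset, then $x\mapsto\{y:y\le x\}$ embeds it in $2^P$.

For a normalized integral $2$-cocycle $w$ on a poset $P$ and $\lambda\in k^\times$, write $k[P,\lambda^w]$ for the incidence algebra with multiplication
$$e_{xy}e_{yz}=\lambda^{w(x,y,z)}e_{xz}.$$
Let $O$ be the poset $\{a_1,a_2\}<\{b_1,b_2\}<\{c_1,c_2\}$. Its order complex is the octahedral sphere. Fix a cocycle $w$ generating $H^2(|O|,\mathbb Z)$, and put $O_\lambda=k[O,\lambda^w]$. Interchanging $a_1$ and $a_2$ shows that $O_\lambda\cong O_{\lambda^{-1}}$. These are well-known tubular algebras; we recall the argument.

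**Lemma 5.1.** *For $\lambda\ne0,1$, the algebra $O_\lambda$ is fractionally Calabi–Yau.*

*Proof.* Take the weighted projective line [GL] with coordinate ring
$$k[X_1,\dots,X_4]/(X_3^2-X_2^2+X_1^2,\ X_4^2-X_2^2+\lambda X_1^2).$$
Write $x_i=\deg X_i$ and $c=2x_i$. Its Serre functor is $(\omega)[1]$, where $\omega=\sum x_i-2c$ has order two. So it suffices to find a tilting sheaf with endomorphism algebra $O_\lambda$.

Let $S_i$ be the cokernel of $X_i:\mathcal O(-x_i)\to\mathcal O$, and put
$$T=\bigl(\mathcal O\oplus\mathcal O(x_1-x_2)\bigr)\oplus\bigl(\mathcal O(x_1)\oplus\mathcal O(x_2)\bigr)\oplus(S_3\oplus S_4).$$
For line bundles $\mathcal O(u)$ and $\mathcal O(v)$ in this list, $u-v+\omega$ either has negative degree or is one of
$$\omega,\quad x_3+x_4-c,\quad x_1+x_3+x_4-c,\quad x_2+x_3+x_4-c.$$
None of these is effective. Also $\operatorname{Hom}(\mathcal O(u),S_i(\omega))=0$ for $i=3,4$. Serre duality now gives $\operatorname{Ext}^1(T,T)=0$. The six summands form an exceptional sequence whose length is the rank of $K_0$, so they generate [Me].

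The Hom spaces from each pair of summands to a later pair are one-dimensional, and their composites are nonzero. Thus $\operatorname{End}T$ is a twisted incidence algebra of $O$. The four maps between the line bundles are $X_1,X_2,X_2,X_1$. The twisting class is therefore the ratio of the values of $(X_2/X_1)^2$ at the supports of $S_3$ and $S_4$, namely $\lambda^{\pm1}$. ∎

**Lemma 5.2.** *For each $n\ge1$ there is a triangulation of $\mathbb{CP}^n$, with face poset $\bar L$, and a cocycle $\bar w$ generating $H^2(|\bar L|,\mathbb Z)$, with the following property. For every $\lambda\ne0,1$, the algebra $k[\bar L,\lambda^{\bar w}]$ is a corner of a directed fractionally Calabi–Yau algebra.*

*Proof.* The symmetric group $\Gamma=\mathfrak S_n$ acts on $O^n$ and preserves $w_n=\sum_i\operatorname{pr}_i^*w$. Let $L$ be the face poset of the second barycentric subdivision of $|O^n|$. Repeatedly taking the largest element of a chain gives an equivariant map $h:L\to O^n$.

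The action on this subdivision is regular [Br, III.1]. Consequently $\bar L=L/\Gamma$ is the face poset of a triangulation of $\operatorname{Sym}^nS^2=\mathbb{CP}^n$, and each closed simplex maps injectively to the quotient. A lift of a chain in $\bar L$ is determined by a lift of its largest element. Hence chains in $\bar L$ are exactly the orbits of chains in $L$.

It follows that $h^*w_n$ descends to a cocycle $\bar w$. This cocycle has degree $\pm1$ on the projective line that is the image of $S^2\times\{\mathrm{pt}\}^{n-1}$, so it generates $H^2$. Multiplying orbit sums of basis elements gives
$$k[\bar L,\lambda^{\bar w}]\cong k[L,\lambda^{h^*w_n}]^\Gamma.$$

Put $A=k[2^L]\otimes O_\lambda^{\otimes n}$. The equivariant embedding $L\to2^L\times O^n$ identifies $k[L,\lambda^{h^*w_n}]$ with $eAe$ for an invariant idempotent $e$. Therefore $(eAe)^\Gamma$ is the corner of $A\rtimes\Gamma$ at the idempotent $\frac1{n!}\sum_{\gamma\in\Gamma}e\gamma$.

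The algebra $A\rtimes\Gamma$ is directed, because its radical is $\operatorname{rad}(A)\rtimes\Gamma$ and $\Gamma$ preserves heights in the poset $2^L\times O^n$. It remains to show that it is fractionally Calabi–Yau.

The algebra $A$ is fractionally Calabi–Yau, say with parameters $(m,\ell)$. We have
$$D(A\rtimes\Gamma)^{\otimes^{\mathbf L}\ell}\cong(DA)^{\otimes^{\mathbf L}\ell}\rtimes\Gamma.$$
The only homology of $(DA)^{\otimes^{\mathbf L}\ell}$ is the bimodule $A$. Since $A$ has centre $k$, the equivariant structure on this bimodule differs from the standard one by a character of $\Gamma$. Replacing $(m,\ell)$ by $(2m,2\ell)$ removes this character. ∎

Suppose now that $F\subset k$, and write $k\mathcal P=k\otimes_FF\mathcal P$. Let $\operatorname{sd}\mathcal P$ be the poset of nonempty chains in $\mathcal P$, ordered by inclusion. Give it the twist pulled back along $\mu=\max:\operatorname{sd}\mathcal P\to\mathcal P$.

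**Lemma 5.3.** $D^b(k\mathcal P)\preceq D^b(k\operatorname{sd}\mathcal P)$.

*Proof.* To prove that $\mu^*$ is fully faithful, we check that the counit $\mathbf L\mu_!\,\mu^*P_x\to P_x$ is an isomorphism. Evaluate it at $y$. Choosing a morphism from each $z\le y$ to $y$ trivializes the twist on $\mathcal P_{\le y}$. The source is then the homology of the poset
$$\{\sigma\in\operatorname{sd}(\mathcal P_{\le y}):\max\sigma\ge x\}.$$
This poset is empty unless $x\le y$. If $x\le y$, the order homotopies
$$\sigma\ \supset\ \sigma\cap\mathcal P_{\ge x}\ \subset\ (\sigma\cap\mathcal P_{\ge x})\cup\{x\}\ \supset\ \{x\}$$
contract it. So the counit is an isomorphism.

The fibres of $\mu$ are convex. Their derived categories, ordered by a linear extension of $\mathcal P$, form a semiorthogonal decomposition of $D^b(k\operatorname{sd}\mathcal P)$. The fibre over $x$ has least element $\{x\}$. The pullback of the simple module at $x$ is therefore an indecomposable projective module over that fibre. Concatenating the sequences of projectives of all the fibres gives a full exceptional sequence containing these pullbacks. ∎

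*Proof of Theorem B.* A minimal $A_\infty$-model of a full exceptional sequence of $\mathcal A$ has finitely many structure constants, because the sequence is directed. Thus $\mathcal A$ is defined over a finitely generated subfield of $k$. Enlarge this subfield to a finite Galois extension $K$ of a purely transcendental field $F=\mathbb Q(t_1,\dots,t_r)$. Proposition 4.3 gives $\mathcal A\preceq D^b(k\mathcal P)$.

Write the twisting class of $\mathcal P$ as $\prod_it_i^{\alpha_i}$, with $\alpha_i\in H^2(|\mathcal P|,\mathbb Z)$. For $n>\dim|\mathcal P|$, each $\alpha_i$ is the pullback of $[\bar w]$ along a continuous map to $\mathbb{CP}^n$. By simplicial approximation, there are an iterated subdivision $\mathcal Q=\operatorname{sd}^j\mathcal P$ and order-preserving maps $f_i:\mathcal Q\to\bar L$ such that $f_i^*\bar w$ represents the pullback of $\alpha_i$.

The embedding $\mathcal Q\to2^{\mathcal Q}\times\bar L^r$ exhibits $k\mathcal Q$ as a corner of
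$$k[2^{\mathcal Q}]\otimes\bigotimes_{i=1}^rk[\bar L,t_i^{\bar w}].$$
By Lemma 5.2, this is a corner of a directed fractionally Calabi–Yau algebra $C$. Lemma 5.3 and (2.1) give $\mathcal A\preceq D^b(C)$, as required. ∎

If $\mathcal A$ is defined over $\overline{\mathbb Q}$, then $r=0$, and $C$ is a tensor power of $kA_2$.

## 6. From subcategories to subalgebras

An object $T$ is *silting* if it generates the category as a thick subcategory and $\operatorname{Hom}(T,T[i])=0$ for $i>0$. It is *tilting* if these groups also vanish for $i<0$. The image of an algebra under the embedding of Theorem B is not known to be a summand of a tilting object. We arrange this by enlarging $C$ twice.

Let $R_s$ be the path algebra of the linearly oriented quiver $A_s$ modulo the square of its radical. It is derived equivalent to $kA_s$. Let $C$ have finite global dimension, and put $C'=C\otimes R_{n+1}$. Then $C'$-modules are complexes $X^0\to\dots\to X^n$ of $C$-modules.

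Let $\operatorname{Tot}:D^b(C')\to D^b(C)$ be totalization, and let $\iota_i$ place a $C$-module in position $i$. Let $J=\bigoplus_{i=0}^{n-1}J_i$, where $J_i$ is the complex $C\xrightarrow1C$ in positions $i,i+1$. The regular $C'$-module is $J\oplus\iota_nC$.

**Lemma 6.1.**

1. *The functor $\operatorname{Tot}$ has fully faithful left and right adjoints, $\iota_0$ and $\iota_n[n]$ respectively. It induces an equivalence $D^b(C')/\operatorname{thick}J\simeq D^b(C)$.*
2. *Let $X,Y$ be $C'$-modules, and suppose all terms $X^j$ are projective over $C$. Then $\operatorname{Ext}^i_{C'}(X,Y)=\operatorname{Hom}_{D^b(C)}(X,Y[i])$ for $i>0$.*

*Proof.* (1) The resolution
$$0\to\iota_nC\to J_{n-1}\to\dots\to J_0\to\iota_0C\to0$$
gives $\operatorname{Tot}=\mathbf R\mathrm{Hom}(\iota_0C,-)$. Thus $\iota_0$ is its left adjoint, and the unit is an isomorphism. The assertion about the right adjoint is dual.

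Since $\operatorname{Hom}(J,\iota_nC)=0$, every object $Y$ fits in a triangle $Y'\to Y\to\iota_nX$ with $Y'\in\operatorname{thick}J$. As $\operatorname{Tot}J=0$, the kernel of $\operatorname{Tot}$ is exactly $\operatorname{thick}J$.

(2) The complex $\operatorname{Hom}^{\ge0}_C(X,Y)$ of graded maps of nonnegative degree is exact in $Y$. Its cohomology is therefore a $\delta$-functor. This $\delta$-functor equals $\operatorname{Hom}_{C'}(X,Y)$ in degree zero and $\operatorname{Hom}_{D^b(C)}(X,Y[i])$ in degree $i>0$.

Every $Y$ embeds in the direct sum of $\iota_0Y^0$ and a contractible complex. On that direct sum, the positive cohomology vanishes. So the $\delta$-functor is effaceable, and hence equals $\operatorname{Ext}^*_{C'}(X,-)$. ∎

**Proposition 6.2.** *Let $B$ be basic of finite global dimension. There are a basic fractionally Calabi–Yau algebra $A$ and an idempotent $e$ with $eAe\cong B$ and $(1-e)Ae=0$.*

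*Proof.* Call a pair $(C,T_0)$ *suitable* if:

- $C$ is fractionally Calabi–Yau and $T_0\in D^b(C)$;
- $\mathbf R\mathrm{Hom}(T_0,T_0)\cong B$, concentrated in degree zero;
- $D^b(C)/\mathcal B$ has a silting object, where $\mathcal B=\operatorname{thick}T_0$.

Since $B$ has finite global dimension, $\mathcal B\simeq D^b(B)$ is admissible. Both ${}^\perp\mathcal B$ and $\mathcal B^\perp$ are equivalent to the quotient. So for a suitable pair, both have silting objects.

*Step 1: a suitable pair exists.* By [DR], $B\cong fB_1f$ for a quasi-hereditary algebra $B_1$ and an idempotent $f$. The standard modules form a full exceptional sequence of $D^b(B_1)$. Apply Theorem B to embed this category in $D^b(C)$, and let $T_0$ be the image of $fB_1$.

The image of $B_1$, together with suitable shifts of the complementary exceptional objects, is a silting object. It has $T_0$ as a summand. By silting reduction [AI, Theorem 2.37], if a summand of a silting object generates a functorially finite thick subcategory, then the silting object remains silting in the quotient. Hence $(C,T_0)$ is suitable.

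*Step 2: we may assume that $T_0$ is a module.* Choose a silting object $T_1$ of ${}^\perp\mathcal B$. After shifting $T_1$ sufficiently far, $T=T_0\oplus T_1$ is silting in $D^b(C)$. After a common shift, represent $T_0$ and $T_1$ by complexes of projectives in positions $0,\dots,n$. Regard them as modules over $C'=C\otimes R_{n+1}$.

By Lemma 6.1, $V=J\oplus T$ is a tilting module. Let $M=\iota_n(T_0)[n]$ be the image of $T_0\in D^b(C)$ under the right adjoint of $\operatorname{Tot}$. Then $\mathbf R\mathrm{Hom}(M,M)\cong B$, and
$$\mathbf R\mathrm{Hom}_{C'}(V,M)=\mathbf R\mathrm{Hom}_C(T,T_0)$$
is concentrated in degree zero. Thus $M$ corresponds to a module over the fractionally Calabi–Yau algebra $\operatorname{End}V$.

The left orthogonal of $\operatorname{thick}M$ is
$$\operatorname{Tot}^{-1}({}^\perp\mathcal B)=\operatorname{thick}(J\oplus T_1),$$
which has a tilting object. So the new pair $(\operatorname{End}V,M)$ is suitable.

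*Step 3.* Let $(C,T_0)$ be suitable, with $T_0$ a module. This time choose a silting object $T_1$ of $\mathcal B^\perp$. After a shift, represent it by a complex of projectives in positions $0,\dots,n$. Over $C'=C\otimes R_{n+1}$, put
$$V=\iota_0T_0\oplus J\oplus T_1.$$
By Lemma 6.1(1), $V$ generates $D^b(C')$, and
$$\mathbf R\mathrm{Hom}(\iota_0T_0,\iota_0T_0)\cong B,\qquad\mathbf R\mathrm{Hom}(\iota_0T_0,J\oplus T_1)=0.$$
By Lemma 6.1(2), $\operatorname{Ext}^{>0}(J\oplus T_1,V)=0$. Here we use that $\operatorname{Hom}_{D^b(C)}(T_1,T_0[i])=0$ for $i>0$, since $T_1$ has no terms in negative positions.

Thus $V$ is tilting. Let $A$ be the basic algebra of $\operatorname{End}V$, and let $e$ correspond to $\iota_0T_0$. ∎

## 7. Proofs of Theorem A and Corollary C

The following construction is known [CIM, Xi]; the tilting object is of the kind introduced by Ladkani [La]. We include the short proof.

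**Lemma 7.1.** *Let $A$ have finite global dimension and satisfy $\nu^\ell A\cong A[m]$, with $\ell\ge3$ and $m\ge0$. Put $d=m+\ell-2$. Then $A$ is a convex corner $e\Lambda e$ of a $d$-representation-finite algebra $\Lambda$, with $e\Lambda$ injective. Moreover, $\Lambda$ is derived equivalent to $A\otimes kA_{\ell-1}$.*

*Proof.* Put $s=\ell-1$. Number the indecomposable projective $R_s$-modules $E_0,\dots,E_{s-1}$ so that $\nu E_j=E_{j+1}$ for $j<s-1$. In $D^b(A\otimes R_s)$, put
$$X=A\otimes E_0,\qquad T=\bigoplus_{j=0}^{s-1}\nu^jX=\bigoplus_{j=0}^{s-1}\nu^jA\otimes E_j.$$
The object $T$ generates. For $0\le i,j<s$, the complex $\mathbf R\mathrm{Hom}(\nu^iX,\nu^jX)$ is $A$ if $j=i$, is $DA$ if $j=i+1$, and is zero otherwise. Hence $T$ is tilting, and each diagonal copy of $A$ in $\Lambda=\operatorname{End}T$ is convex.

Identify $T$ with $\Lambda$. Then $D\Lambda=\nu T$ is the sum of the projective-injective modules $\nu X,\dots,\nu^{s-1}X$ and the module $I=\nu^sX$. Since $\nu^\ell X\cong X[d]$, we have $I\cong\nu^{-1}X[d]$. Serre duality gives
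$$\mathbf R\mathrm{Hom}(I,\Lambda)\cong D\mathbf R\mathrm{Hom}(\Lambda,X)[-d],$$
which is concentrated in degree $d$. As $\Lambda$ has finite global dimension, $\operatorname{gl.dim}\Lambda=d$.

Put $\nu_d=\nu[-d]$. An algebra of global dimension at most $d$ is $d$-representation-finite if each indecomposable projective becomes injective under some nonnegative power of $\nu_d^{-1}$ [HIO, Proposition 2.6]. Here $\nu_d^{-1}X=I$, and the remaining projectives are already injective. Take $e$ corresponding to $\nu X$. ∎

*Proof of Theorem A.* First suppose that $\operatorname{gl.dim}B<\infty$. By Proposition 6.2, $B$ is convex in an algebra $A$ with $\nu^\ell A\cong A[m]$. Necessarily $m\ge0$. Passing to a multiple of $(m,\ell)$, we may assume that $\ell\ge4$ is even.

Let $H_t$ be the path algebra of a quiver of type $A_{2t-1}$ whose orientation is invariant under reflection. Then $\nu^tH_t\cong H_t[t-1]$ [HI, Proposition 3.2]. For $u,v\ge0$, put
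$$A'=A\otimes H_\ell^{\otimes u}\otimes H_2^{\otimes v}.$$
This algebra contains $B$ as a convex corner, and
$$\nu^\ell A'\cong A'\bigl[m+u(\ell-1)+v\ell/2\bigr].$$
The integers $\ell-1$ and $\ell/2$ are coprime. Hence every sufficiently large $d$ has the form
$$d=m+\ell-2+u(\ell-1)+v\ell/2.$$
Lemma 7.1 gives a $d$-representation-finite algebra $\Lambda$ with a convex corner $e\Lambda e\cong B$ and with $e\Lambda$ injective.

An arbitrary $B$ is a corner of a basic algebra of finite global dimension [DR]. Apply the result just proved to that algebra, and pass to the smaller idempotent.

In both cases, injectivity of $e\Lambda$ gives
$$e\operatorname{Ext}^d(D\Lambda,\Lambda)=\operatorname{Ext}^d(D\Lambda,e\Lambda)=0.$$
Therefore $e\,\Pi_{d+1}(\Lambda)=e\Lambda$, and so $e\,\Pi_{d+1}(\Lambda)\,e\cong B$.

Conversely, Ext groups between modules over a convex corner agree with those computed over the whole algebra. So a convex corner of $\Lambda$ has finite global dimension.

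Finally, suppose $B$ is defined over $\overline{\mathbb Q}$. Then the quasi-hereditary algebras above can be chosen over $\overline{\mathbb Q}$, so the algebra $C$ from Theorem B is a tensor power of $kA_2$. Every later step uses only derived equivalences and tensor products with path algebras of type $A$. ∎

*Proof of Corollary C.* (1) Algebras of finite global dimension have no loops [Ig]. Conversely, let $Q$ have no loops, and number its vertices. Let $I$ be generated by all paths $i\to j\to l$ with $i>j<l$. Nonzero paths in $kQ/I$ first ascend and then descend, so this algebra is finite-dimensional. Its monomial relations do not overlap, so its global dimension is at most two. Apply the convex case of Theorem A.

(2) Put $\Pi=\Pi_{d+1}(\Lambda)$. The functor $M\mapsto Me$ is a Serre quotient functor $\operatorname{mod}\Pi\to\operatorname{mod}B$. In the convex case $e\Pi(1-e)\Pi e=0$, because $e\Pi e$ lies in degree zero. Hence $B\cong\Pi/\Pi(1-e)\Pi$, and $\operatorname{mod}B$ is a Serre subcategory.

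(3) By [DR] and Proposition 6.2, the basic algebra of $B$ is a corner of a fractionally Calabi–Yau algebra $A$. The two-fold trivial extension of $A$ has $A$ as a corner, and it is periodic by the first main theorem of [CDIM]. ∎

**Remark 7.2.** No single $d$ works for all $B$. The functor $D^b(\Lambda)\to D^b(e\Lambda e)$ is essentially surjective, so the Rouquier dimension of $D^b(e\Lambda e)$ is at most $\operatorname{gl.dim}\Lambda\le d$. For the exterior algebra on $n$ generators, this dimension is at least $n-1$ [Ro].
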